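\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
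\newcommand{\II}{\mathrm{II}}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Free groups and quantifier reduction]{Free groups and quantifier reduction for tracial von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farah, Jekel, and Pi that a $\II_1$ factor $\cM$ is not model complete if $M_2(\cM)$ embeds into an ultrapower of $\cM$, and of its extension to direct integrals. We write down an embedding between two ultrapowers of $\cM$ that changes the value of a formula with one quantifier. The only estimate is an elementary norm bound in the free group; no random matrices, expanders, or spectral gap are used. The same embedding supplies the type $\II_1$ case of their classification of the algebras with quantifier elimination, which we also reprove in full.
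\end{abstract}

\maketitle

\section{Introduction}

\subsection{On quantifier elimination}

A formula about a tracial von Neumann algebra can nest any number of suprema and infima, and one would like to know when they can be removed. The best outcome is \emph{quantifier elimination}, which says that the first-order behavior of a tuple depends only on its $*$-moments. Atomless probability spaces have this property \cite{BYU}, while the hyperfinite $\II_1$ factor $\cR$ does not \cite{GHS}. Farah \cite{Farah} used property (T) and asymptotic freeness to exclude every algebra with a type $\II_1$ summand, and he conjectured a classification of the remaining cases. This became the first of two main theorems of Farah, Jekel, and Pi \cite{FJP}. The purpose of this note is to give simpler proofs of both.

\begin{main}[\cite{FJP}] \label{thm: QE}
For a separable tracial von Neumann algebra $\cM$, the following conditions are equivalent.
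\begin{enumerate}[(1)]
\item $\Th(\cM)$ has quantifier elimination.
\item $\cM$ is of type $\mathrm{I}$, and whenever $p,q\in\cM$ are projections of equal trace, some automorphism of $\cM$ sends $p$ to $q$.
\end{enumerate}
\end{main}

The hard step is to exclude type $\II_1$, and we obtain it from the construction described below. The type I part is elementary. There we follow \cite{FJP}, with shortcuts that avoid definable sets.

\subsection{On model completeness}

A weaker form of quantifier reduction is \emph{model completeness}, the requirement that all embeddings between models be elementary. Goldbring, Hart, and Sinclair \cite{GHS} showed that $\Th(\cR)$ is the only candidate among theories of Connes-embeddable $\II_1$ factors. Farah, Goldbring, Hart, and Sherman \cite{FGHS} then ruled out $\Th(\cR)$. The second main theorem of \cite{FJP} reaches beyond the embeddable case.

\begin{main}[\cite{FJP}] \label{thm: MC}
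Let $\cM$ be a $\II_1$ factor. If $M_2(\cM)$ embeds into some ultrapower of $\cM$, then $\Th(\cM)$ is not model complete.

The same conclusion holds for a separable tracial von Neumann algebra $\cM=\int_\Omega^\oplus \cM_\omega\,d\omega$ if, for all $\omega$ in a set of positive measure, $\cM_\omega$ is a $\II_1$ factor and $M_2(\cM_\omega)$ embeds into some ultrapower of $\cM_\omega$.
\end{main}

The proof in \cite{FJP} compares two tuples of random unitaries. Concentration of measure relates their existential types. Hastings's quantum expander theorem \cite{Hastings} and further spectral gap estimates determine their relative commutants, and a two-quantifier formula separates them. Algebras with diffuse center need another argument, based on the preservation theorem of Farah and Ghasemi \cite{FG}. The variants indicated in \cite{FJP} change the source of the expanders but keep this scheme, and Arulseelan \cite{Arulseelan} has recently adapted it to type $\mathrm{III}$ factors.

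Our proof uses the formula
\begin{equation} \label{eq: formula}
\phi(\bx,\by)=\sup_{\norm{w}\le 1}\Bigl\lVert \sum_{i=1}^9 x_iwy_i^*\Bigr\rVert_2
\end{equation}
and the map
\[
(x_{m,n})_{m,n}\longmapsto \begin{pmatrix} x_{\ell,m}&0\\0&x_{m,n}\end{pmatrix}_{\ell,m,n},
\]
which embeds the double ultrapower of $\cM$ into the triple ultrapower of $M_2(\cM)$. Finite quotients of the free group give a pair of tuples at which $\phi\le 6$. Their images under this map share a diagonal block, so there $\phi\ge 9/\sqrt2>6$. Nothing in this computation depends on the center of $\cM$.

Several ideas are borrowed. Using the hypothesis on $M_2(\cM)$ to form a block sum of two tuples of the same type comes from \cite{FJP}. The closest strategy is that of \cite{FGHS}. There, crossed products show that model completeness of $\cR$ would make tuples of the same type approximately unitarily conjugate, which contradicts Jung's characterization of amenability \cite{Jung} (extended to ultraproducts of $\II_1$ factors in \cite{AKE}). Our map can be viewed as a two-term truncation of the usual representation of a crossed product, and Lemma~\ref{lem: free} takes the place of Jung's theorem. The norm bound in that lemma and its proof are those of Haagerup and Pisier \cite[Proposition 1.1]{HP}. Playing the finite quotients of a free group against its regular representation goes back to Wassermann \cite{Wassermann}.

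\subsection{Organization of this paper}

Section~\ref{sec: prelim} lists the textbook facts that we use. Theorem~\ref{thm: QE} is proved in \S\ref{sec: QE}, except for the exclusion of type $\II_1$, which is Proposition~\ref{prop: summand}(1). Theorem~\ref{thm: MC} is proved for factors in \S\ref{sec: factor} and in general in \S\ref{sec: general}. These two sections do not depend on \S\ref{sec: QE}. We close with two remarks in \S\ref{sec: remarks}.

\section{Preliminaries} \label{sec: prelim}

\subsection{Tracial von Neumann algebras}

Each algebra carries a faithful normal tracial state $\tau$, and $\norm{x}_2=\tau(x^*x)^{1/2}$. Embeddings and automorphisms are unital and preserve $\tau$. Direct summands carry the normalized trace, and $M_k(\cM)$ carries $\tr_k\otimes\tau$. Matrix units are written $e_{ij}$. \emph{Separable} means that $L^2(\cM)$ is separable. For structure theory and direct integrals see \cite[Chapters 6 and 14]{KR}. We recall three facts.
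\begin{itemize}
\item Two families of operators with the same $*$-moments generate isomorphic tracial von Neumann algebras, by an isomorphism that matches the families.
\item If $\cP$ is of type $\II_1$ and $k\ge1$, then $\cP\cong M_k(\cP_0)$ for some $\cP_0$ of type $\II_1$. In particular, $M_k(\C)$ embeds into $\cP$.
\item Every separable diffuse abelian algebra is isomorphic to $L^\infty[0,1]$. Two finite partitions of unity in $L^\infty[0,1]$ with matching traces are conjugate by an automorphism.
\end{itemize}

\subsection{Continuous model theory}

We use the language of \cite{FHS}, in which the quantifier-free type of a tuple amounts to its $*$-moments. For an ultrafilter $\cV$, we write $[x_s]_s$ for the element of the tracial ultrapower $\cM^\cV$ represented by a bounded family $(x_s)_s$. \L o\'s's theorem \cite[Theorem 5.4]{BYBHU} says that
\[
\psi^{\cM^\cV}([\bx_s]_s)=\lim_{s\to\cV}\psi^\cM(\bx_s)
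\]
for every formula $\psi$. In particular, $\cM^\cV$ is a model of $\Th(\cM)$. Ultrapowers commute with finite direct sums, and embeddings induce embeddings of ultrapowers.

Fix a free ultrafilter $\cU$ on $\N$. Let $\cU^2$ and $\cU^3$ be the product ultrafilters on $\N^2$ and $\N^3$, defined by
\[
\lim_{\cU^2} f=\lim_{m\to\cU}\lim_{n\to\cU}f(m,n),\qquad
\lim_{\cU^3} f=\lim_{\ell\to\cU}\lim_{m\to\cU}\lim_{n\to\cU}f(\ell,m,n).
\]

\subsection{Quantifier elimination and model completeness}

A theory is \emph{model complete} if every embedding between its models preserves the values of all formulas. It has \emph{quantifier elimination} if every formula is a limit of quantifier-free formulas, uniformly over its models. By the Stone--Weierstrass theorem on the compact spaces of types, the latter holds exactly when each type is determined by its quantifier-free part.

The next two facts are needed only in \S\ref{sec: QE}.
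\begin{itemize}
\item If two tuples in $\cM$ have the same type, then they are conjugate by an automorphism of some ultrapower of $\cM$. This is the Keisler--Shelah theorem \cite[Theorem 5.7]{BYBHU}, applied with constants for the tuples.
\item If $\cM$ is separable, then every type of $\Th(\cM)$ in finitely many variables is realized in a separable $\cN$ with $\cM\subseteq\cN\preceq\cM^\cU$. This follows from saturation and the L\"owenheim--Skolem theorem \cite[Propositions 7.6 and 7.3]{BYBHU}.
\end{itemize}

\section{Quantifier elimination for tracial von Neumann algebras} \label{sec: QE}

Both conditions in Theorem~\ref{thm: QE} force $\cM$ to have a simple form.

\begin{lem} \label{lem: shape}
Let $\cM$ be separable and satisfy (1) or (2) of Theorem~\ref{thm: QE}. Then $\cM=\cD\oplus\cA$, where $\cD$ is $0$ or $L^\infty[0,1]$, and $\cA$ is a countable, possibly empty, direct sum of matrix algebras. Moreover, $\cM^\cV=\cD^\cV\oplus\cA$ for every ultrafilter $\cV$, and $\cD^\cV$ is abelian without minimal projections.
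\end{lem}

\begin{proof}
The algebra $\cM$ is of type I, by Proposition~\ref{prop: summand}(1) in case (1) and by assumption in case (2). So it is a countable direct sum of algebras $M_n(\C)$ and $M_n(\C)\otimes L^\infty[0,1]$. Suppose that the second kind occurs with $n\ge2$. The projections $1\otimes 1_{[0,1/n]}$ and $e_{11}\otimes1$ have equal trace, and hence equal $*$-moments. The formula $\sup_{\norm{w}\le1}\norm{xw-wx}_2$ vanishes at the first but not at the second, which is incompatible with both (1) and (2).

The unit ball of $\cA$ is $\norm{\cdot}_2$-compact, so $\cA^\cV=\cA$. The algebra $\cD^\cV$ is abelian and contains $\cD$, so it has no minimal projections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: QE}]
In either direction, write $\cM=\cD\oplus\cA$ as in the lemma. Subscripts denote components in direct summands.

(1) $\implies$ (2). Projections $p,q$ of equal trace have the same type by (1). Hence $\sigma(p)=q$ for an automorphism $\sigma$ of some $\cM^\cV=\cD^\cV\oplus\cA$. Since $1_\cA$ is the supremum of the minimal projections, $\sigma$ restricts to an automorphism of $\cA$ taking $p_\cA$ to $q_\cA$. It follows that $\tau(p_\cD)=\tau(q_\cD)$, so an automorphism of $\cD$ takes $p_\cD$ to $q_\cD$. The direct sum of these two automorphisms takes $p$ to $q$.

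(2) $\implies$ (1). A separable $\cN$ with $\cM\subseteq\cN\preceq\cM^\cU$ has the form $\cD'\oplus\cA$ with $\cD\subseteq\cD'\subseteq\cD^\cU$, so it is isomorphic to $\cM$. Thus every type is realized in $\cM$. It is therefore enough to show that $k$-tuples $\bx,\by$ in $\cM$ with the same $*$-moments have the same type.

Let $z$ be a central projection fixed by all automorphisms, and let $f$ be a self-adjoint $*$-polynomial. For Borel $E\subseteq\mathbb{R}$, the projections $1_E(f(\bx))$ and $1_E(f(\by))$ have equal trace. They are conjugate by (2), so $\tau(z1_E(f(\bx)))=\tau(z1_E(f(\by)))$. The spectral theorem gives $\tau(zf(\bx))=\tau(zf(\by))$. Hence $z\bx$ and $z\by$ have the same $*$-moments in $z\cM$.

Group together the matrix summands of $\cA$ that have the same size and weight. This splits $\cM$ into $\cD$ and blocks $\cB=M_n(\C)^{\oplus m}$ with $m<\infty$, and all of these pieces are invariant under automorphisms. In each block $n=1$ or $m=1$. Otherwise $e_{11}\oplus e_{11}$ and $(e_{11}+e_{22})\oplus0$ would be projections of equal trace, of which only the first is abelian. We now match $\bx$ with $\by$ on each piece.
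\begin{itemize}
\item If $\cB=M_n(\C)$, then $\bx_\cB$ and $\by_\cB$ define two representations of the same finite-dimensional $\mathrm{C}^*$-algebra with the same character. So they are unitarily conjugate.
\item If $\cB=\C^m$, then $\bx_\cB$ and $\by_\cB$ have the same joint distribution on $m$ atoms of equal weight. So they differ by a permutation.
\item The tuples $\bx_\cD$ and $\by_\cD$ have the same compactly supported joint distribution on $\C^k$. Cut its support into finitely many Borel sets of diameter at most $\epsilon$. An automorphism of $\cD$ matching the two families of preimages moves $\bx_\cD$ to within $\epsilon$ of $\by_\cD$ in norm.
\end{itemize}
Thus $\by$ is a limit of images of $\bx$ under automorphisms of $\cM$, and the two tuples have the same type.
\end{proof}

\section{Model completeness for $\II_1$ factors} \label{sec: factor}

From now on $\phi$ is the formula \eqref{eq: formula}. Its value cannot decrease under an embedding, because the supremum is then taken over a larger set. We first find tuples at which $\phi$ is small, and then an embedding that increases it.

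\subsection{Free unitaries and finite-dimensional algebras}

Let $\F$ be the free group on $g_1,\dots,g_9$, and let $\lambda$ be its left regular representation. A tuple $\bx=(x_1,\dots,x_9)$ of unitaries is \emph{free Haar} if every nontrivial reduced word in $\bx$ has trace zero.

\begin{lem} \label{lem: free}
In a tracial von Neumann algebra $\cN$, let $\bx$ be a free Haar tuple, and let $\by$ be a tuple of unitaries from a finite-dimensional $*$-subalgebra. Then $\phi^\cN(\bx,\by)\le6$.
\end{lem}

\begin{proof}
The unitaries $r_i\colon\xi\mapsto\xi y_i^*$ on $L^2(\cN)$ generate a finite-dimensional $\mathrm{C}^*$-algebra $\cC$, which commutes with left multiplication by $\cN$. The tuples $\bx$ and $(\lambda(g_i))_i$ have the same $*$-moments. So there is a $*$-homomorphism from the algebraic tensor product $\mathrm{C}^*_r(\F)\otimes\cC$ to $B(L^2(\cN))$ that sends $\lambda(g_i)\otimes r_i$ to $x_ir_i$. Its domain is already a $\mathrm{C}^*$-algebra, because $\cC$ is finite-dimensional, so it is contractive. Therefore
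\[
\phi^\cN(\bx,\by)\le\Bigl\lVert\sum_{i=1}^9 x_ir_i\Bigr\rVert\le\Bigl\lVert\sum_{i=1}^9\lambda(g_i)\otimes r_i\Bigr\rVert.
\]
Let $p_i$ and $q_i$ be the projections of $\ell^2(\F)$ onto the reduced words that begin with $g_i$ and with $g_i^{-1}$, respectively. The word $g_ih$ begins with $g_i$ exactly when $h$ does not begin with $g_i^{-1}$. Hence
\[
\sum_{i=1}^9\lambda(g_i)\otimes r_i=\sum_{i=1}^9p_i\lambda(g_i)\otimes r_i+\sum_{i=1}^9\lambda(g_i)q_i\otimes r_i.
\]
On the right, the first sum and the adjoint of the second each consist of nine contractions with pairwise orthogonal ranges. So each sum has norm at most $3$.
\end{proof}

\subsection{The embedding}

\begin{prop} \label{prop: embedding}
Let $\cP$ be a tracial von Neumann algebra of type $\II_1$. There are $9$-tuples $\ba,\bb$ of unitaries in $\cP^{\cU^2}$ and an embedding $\theta\colon\cP^{\cU^2}\to M_2(\cP)^{\cU^3}$ such that:
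\begin{enumerate}[(1)]
\item $\phi(\ba,\bb)\le6$ in $\cN^{\cU^2}$, for every tracial von Neumann algebra $\cN\supseteq\cP$;
\item $\phi(\theta(\ba),\theta(\bb))\ge9/\sqrt2>6$ in $M_2(\cP)^{\cU^3}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\F$ is residually finite, it has finite quotients $G_n$ such that each $g\ne e$ is nontrivial in $G_n$ for all large $n$. Represent $G_n$ in $M_{|G_n|}(\C)\subseteq\cP$ by its regular representation, and let $\bu^{(n)}$ be the image of $(g_1,\dots,g_9)$. Each $\bu^{(n)}$ lies in a finite-dimensional subalgebra, while $[\bu^{(n)}]_n$ is free Haar in $\cP^\cU$. Put
\[
\ba=[\bu^{(n)}]_{m,n},\qquad\bb=[\bu^{(m)}]_{m,n}.
\]
For fixed $m$, Lemma~\ref{lem: free} applied in $\cN^\cU$ gives $\lim_{n\to\cU}\phi^\cN(\bu^{(n)},\bu^{(m)})\le6$. Letting $m\to\cU$ proves (1), by \L o\'s's theorem.

Define
\[
\theta\bigl([x_{m,n}]_{m,n}\bigr)=\bigl[\diag(x_{\ell,m},x_{m,n})\bigr]_{\ell,m,n}.
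\]
On bounded families this is a unital $*$-homomorphism, and
\[
\lim_{\ell\to\cU}\lim_{m\to\cU}\lim_{n\to\cU}\frac{\tau(x_{\ell,m})+\tau(x_{m,n})}{2}=\lim_{m\to\cU}\lim_{n\to\cU}\tau(x_{m,n}).
\]
So it preserves traces and $2$-norms, and $\theta$ is a well-defined embedding. The tuples $\theta(\ba)$ and $\theta(\bb)$ are represented by $\diag(\bu^{(m)},\bu^{(n)})$ and $\diag(\bu^{(\ell)},\bu^{(m)})$. For each $i$,
\[
\begin{pmatrix}u_i^{(m)}&0\\0&u_i^{(n)}\end{pmatrix}
\begin{pmatrix}0&1\\0&0\end{pmatrix}
\begin{pmatrix}u_i^{(\ell)}&0\\0&u_i^{(m)}\end{pmatrix}^*
=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Taking $w=e_{12}$ in \eqref{eq: formula} gives $\phi(\theta(\ba),\theta(\bb))\ge9\norm{e_{12}}_2=9/\sqrt2$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm: MC} for factors}

\begin{proof}[Proof of Theorem~\ref{thm: MC} for factors]
Take $\cP=\cM$ in Proposition~\ref{prop: embedding}. Follow $\theta$ by the ultrapower of an embedding $M_2(\cM)\to\cM^\cV$ to obtain
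\begin{equation} \label{eq: composite}
\cM^{\cU^2}\xrightarrow{\ \theta\ }M_2(\cM)^{\cU^3}\longrightarrow(\cM^\cV)^{\cU^3}.
\end{equation}
The two ends are models of $\Th(\cM)$. The composite raises $\phi(\ba,\bb)$ from at most $6$ to at least $9/\sqrt2$, so it is not elementary.
\end{proof}

\section{Model completeness for tracial von Neumann algebras} \label{sec: general}

\subsection{Direct summands}

Proposition~\ref{prop: embedding} does not require $\cP$ to be a factor, and a complementary summand only rescales $\phi$.

\begin{prop} \label{prop: summand}
Let $\cM=\cP\oplus\cQ$, where $\cP\neq0$ is of type $\II_1$ and $\cQ$ may be zero.
\begin{enumerate}[(1)]
\item $\Th(\cM)$ does not have quantifier elimination.
\item If $M_2(\cP)$ embeds into an ultrapower $\cP^\cV$, then $\Th(\cM)$ is not model complete.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha>0$ be the weight of $\cP$. Then $\phi^\cM(\bx\oplus0,\by\oplus0)=\sqrt\alpha\,\phi^\cP(\bx,\by)$, and the same identity holds in ultrapowers.

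(1) Write $\cP=M_2(\cP_0)$, and include $\cP_0$ in $\cP$ by $x\mapsto\diag(x,x)$. Apply Proposition~\ref{prop: embedding} to $\cP_0$, with $\cN=\cP$. The tuple $(\ba,\bb)$ in $\cP^{\cU^2}$ and the tuple $(\theta(\ba),\theta(\bb))$ in $\cP^{\cU^3}$ have the same $*$-moments but different values of $\phi$. After extending them by zero, the same is true in the models $\cM^{\cU^2}$ and $\cM^{\cU^3}$ of $\Th(\cM)$.

(2) Form the embedding $\cP^{\cU^2}\to(\cP^\cV)^{\cU^3}$ as in \eqref{eq: composite}. Take its direct sum with the embedding $\cQ^{\cU^2}\to\cQ^{\cU^3}\subseteq(\cQ^\cV)^{\cU^3}$ given by $[x_{m,n}]_{m,n}\mapsto[x_{m,n}]_{\ell,m,n}$. The result embeds $\cM^{\cU^2}$ into $(\cM^\cV)^{\cU^3}$ and raises $\phi(\ba\oplus0,\bb\oplus0)$ from at most $6\sqrt\alpha$ to at least $9\sqrt{\alpha/2}$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm: MC}}

It remains to pass the hypothesis from the fibers to their integral. This routine step is also used in \cite{FJP}, and we include a proof.

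\begin{lem} \label{lem: glue}
Let $\cP=\int^\oplus\cP_\omega\,d\omega$ be separable. If $M_2(\cP_\omega)$ embeds into an ultrapower of $\cP_\omega$ for almost every $\omega$, then $M_2(\cP)$ embeds into $\cP^\cU$.
\end{lem}

\begin{proof}
Let $x_1,x_2,\dots$ be contractions generating $M_2(\cP)$. Choose contractions $y_1,y_2,\dots$ in $\cP$ whose values at $\omega$ are $\norm{\cdot}_2$-dense in the unit ball of $\cP_\omega$ for almost every $\omega$. (By Kaplansky's density theorem, one can take the fields $y(\omega)/\max(1,\norm{y(\omega)})$, where $y$ runs over the $*$-polynomials with coefficients in $\mathbb{Q}[i]$ in countably many fields generating the fibers.)

Fix $k$. Call $\br\in\N^k$ \emph{good at $\omega$} if the $*$-moments of degree at most $k$ of $(y_{r_i}(\omega))_{i\le k}$ are within $1/k$ of those of $(x_i(\omega))_{i\le k}$. For each $\br$ this is a measurable condition on $\omega$. For almost every $\omega$ some $\br$ is good: embed the $x_i(\omega)$ into an ultrapower of $\cP_\omega$, lift them to families of contractions, choose a suitable coordinate, and use density.

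Let $\br(\omega)$ be the first good tuple in a fixed enumeration of $\N^k$. Then $z_i^{(k)}(\omega)=y_{r_i(\omega)}(\omega)$ defines contractions $z_1^{(k)},\dots,z_k^{(k)}$ in $\cP$. By integration, their $*$-moments of degree at most $k$ are within $1/k$ of those of $x_1,\dots,x_k$. Put $z_i^{(k)}=0$ for $i>k$. Then $x_i\mapsto[z_i^{(k)}]_k$ preserves all $*$-moments, and so extends to an embedding of $M_2(\cP)$ into $\cP^\cU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: MC} in general]
Let $\cP$ be the summand of $\cM$ obtained by integrating over the given set of positive measure. It is of type $\II_1$, being a direct integral of $\II_1$ factors. By Lemma~\ref{lem: glue}, $M_2(\cP)$ embeds into $\cP^\cU$, so Proposition~\ref{prop: summand}(2) applies.
\end{proof}

\section{Further remarks} \label{sec: remarks}

\subsection{Distance from the existential formulas}

Let $\cM$ be a factor as in Theorem~\ref{thm: MC}. Suppose that an $\inf$-formula $\psi$ satisfies $|\phi-\psi|\le\epsilon$ in all models of $\Th(\cM)$. Since $\psi$ cannot increase along \eqref{eq: composite}, we get $9/\sqrt2-\epsilon\le6+\epsilon$, and hence $\epsilon>1/6$. So the single formula $\phi$ stays a fixed distance from the $\inf$-formulas, for all of these factors.

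\subsection{The embedding hypothesis}

The assumption on $M_2(\cM)$ is used only for the second arrow in \eqref{eq: composite}. If $M_2(\cM)\cong\cM$, as for $\cR$ or any McDuff factor, then $\theta$ itself is a non-elementary embedding between models of $\Th(\cM)$. We do not remove the assumption, so Farah's conjecture \cite{Farah} that no algebra with a type $\II_1$ summand is model complete is not settled here.

\end{document}
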